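# A short proof of Eskandari's formula for the fundamental group of a punctured curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskandari expressed the extensions between consecutive weight pieces of the fundamental group of a once-punctured curve as Abel–Jacobi images of diagonal cycles. We give a short proof of this theorem, over $\mathbb Z$, with its sign, and in every weight. In the first case, a chain bounding the Künneth decomposition of the diagonal reduces the theorem to Stokes' formula. The other cases follow because both sides obey the same Leibniz rule. No earlier comparison between algebraic cycles and the fundamental group is used.

## 1. The theorem

Let $X$ be a smooth connected projective curve over $\mathbb C$, and let $e\ne\infty$ be points of $X$. Put $U=X\setminus\{\infty\}$ and $G=\pi_1(U,e)$, and let $I\subset\mathbb Z[G]$ be the augmentation ideal. Write
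$$H=H^1(X)=H^1(U),\qquad V=H^\vee=H_1(X).$$
We identify $H_{\mathbb C}$ with the space of harmonic 1-forms on $X$, and set
$$\langle\eta,\omega\rangle=\int_X\eta\wedge\omega,\qquad \mathrm{PD}(\eta)=\langle\eta,-\rangle\in V_{\mathbb C}.$$
On tensor powers, $\mathrm{PD}$ and the pairing of $H$ with $V$ are applied factor by factor, without signs. For differential forms, $\alpha\boxtimes\beta$ means $\mathrm{pr}_1^*\alpha\wedge \mathrm{pr}_2^*\beta$. All chains are piecewise smooth and have integer coefficients.

**The extension.** Give $L_k=(\mathbb Z[G]/I^{k+1})^\vee$ Hain's mixed Hodge structure. For $n\ge2$ there is an extension, recalled in §3,
$$\mathbb E_n:\qquad 0\to H^{\otimes(n-1)}\to L_n/L_{n-2}\to H^{\otimes n}\to0 .$$
Let $J_n$ be the intermediate Jacobian of $(H^{\otimes(2n-1)})^\vee$:
$$J_n=\frac{\mathrm{Hom}(H_{\mathbb C}^{\otimes(2n-1)},\mathbb C)}{\{\text{functionals vanishing on }F^n\}+\{\text{integral functionals}\}}.$$
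Carlson's theorem [Ca] and Poincaré duality give an isomorphism
$$\Psi:\mathrm{Ext}_{\mathrm{MHS}}(H^{\otimes n},H^{\otimes(n-1)})\longrightarrow J_n .$$
To compute it, choose an integral retraction $r$ of the extension and a complex section $\sigma$ preserving $F$. The image under $\Psi$ is the class of
$$c\otimes d\longmapsto \mathrm{PD}(d)\big(r\sigma(c)\big),\qquad c\in H_{\mathbb C}^{\otimes n},\quad d\in H_{\mathbb C}^{\otimes(n-1)}.$$

**The cycles.** Let $p_{k,a}:X^m\to X^m$ replace the $k$-th coordinate by the point $a$. The Gross–Schoen projector [GS] on algebraic cycles of $X^m$ is
$$P_e=\prod_{k=1}^m\big(1-(p_{k,e})_*\big).$$
Use coordinates $(x_1,\dots,x_n,y_1,\dots,y_{n-1})$ on $X^{2n-1}$. For $1\le i\le n-1$, let
$$\Gamma_i=\{x_j=y_j\text{ for }j\le i,\quad x_{j+1}=y_j\text{ for }j\ge i\}.$$
This is the transposed graph of the $i$-th diagonal embedding $X^{n-1}\to X^n$. Define
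$$\Delta_n=\sum_{i=1}^{n-1}(-1)^{i-1}P_e\Gamma_i,\qquad
Z_n=\sum_{i=1}^{n-1}(-1)^{i-1}\big((p_{n+i,\infty})_*-(p_{n+i,e})_*\big)\Gamma_i .$$
Writing $[x,e,x]$ for the curve $\{(x,e,x):x\in X\}$, and so on, we have $Z_2=[x,x,\infty]-[x,x,e]$ and
$$\Delta_2-Z_2=[x,x,x]-[x,e,x]-[e,x,x]+[e,e,x]-[x,x,\infty]+[x,e,e]+[e,x,e].\tag{1}$$
The cycles $\Delta_n$ and $Z_n$ are null-homologous; the proof below also shows this.

If an algebraic cycle $A$ of dimension $n-1$ on $X^{2n-1}$ bounds a chain $C$, let $h_n(A)\in J_n$ be the class of
$$\alpha_1\otimes\dots\otimes\alpha_{2n-1}\longmapsto\int_C\alpha_1\boxtimes\dots\boxtimes\alpha_{2n-1}.$$
This is the Abel–Jacobi image of $A$, restricted to the Künneth component $H^{\otimes(2n-1)}$.

> **Theorem** (Eskandari [E, Theorem 1]). For every $n\ge2$,
> $$\Psi(\mathbb E_n)=(-1)^{n(n-1)/2}\,h_n(\Delta_n-Z_n)\quad\text{in }J_n .$$

In [E] these objects are written $\mathbb E^\infty_{n,e}$, $\Delta_{n,e}$ and $Z^\infty_{n,e}$.

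## 2. Earlier work and what is new

Harris [Har] and Pulte [P] related iterated integrals of length two on a compact curve to the Ceresa cycle. Kaenders [K] studied the first extension for a once-punctured curve. Darmon, Rotger and Sols [DRS, Theorem 2.5] proved the case $n=2$ of the Theorem after contraction with any Hodge class in $H^{\otimes2}$.

The full statement is due to Eskandari, and his is the only proof of it that I know. As given in the arXiv text [E], it has five parts:

1. a construction, in the bar complex, of closed iterated integrals of every length;
2. a Hodge section defined over $\mathbb R$, built from Green functions and harmonic projection;
3. the argument of [DRS], invoked for all integral classes, which needs $\infty$ to be suitably placed relative to a bounding chain;
4. a reciprocity law, proved on an infinite cyclic cover, which allows $\infty$ to be moved to such a place;
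5. a computation with product chains and iterated integrals for $n>2$.

The new part of the present proof is the direct treatment of $n=2$ in §4. We construct a bounding chain for which an exact identity of complex numbers, formula (7), holds for every position of $\infty$. Its one extra term vanishes on $F^2$ for reasons of type. This replaces parts 2, 3 and 4, including the whole of the argument imported from [DRS]. Multiplication in the group ring then replaces part 1 and the iterated integrals in part 5. No iterated integral of length greater than two is constructed or evaluated.

Three ingredients are borrowed ideas. The correction form $\nu$ is the usual one in this subject [Har, P, K, DRS]. The triangles $T_j$ come from Chen's definition of iterated integrals; they also underlie Beilinson's description of the group ring by relative homology (see [DG, Proposition 3.4] and [L]). The product chains in Lemma 4 are Eskandari's.

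## 3. Standard facts

Besides the Künneth formula, Stokes' formula, Dolbeault's theorem and Serre duality, we use the following foundational facts.

**(A) Free groups.** Since $G$ is free, $\gamma-1\mapsto[\gamma]$ and multiplication give isomorphisms $I/I^2\cong V$ and $V^{\otimes k}\cong I^k/I^{k+1}$.

**(B) Iterated integrals** [Ch]. For a loop $\gamma$ at $e$, put
$$\int_\gamma\omega\rho=\int_{0\le t_1\le t_2\le1}\gamma^*\omega\boxtimes\gamma^*\rho .$$
Suppose that $\omega,\rho$ are closed 1-forms on $U$ and that $d\nu=-\omega\wedge\rho$. Then $\gamma\mapsto\int_\gamma(\omega\rho+\nu)$ is homotopy invariant and defines an element of $(L_2)_{\mathbb C}$. Its value on $(\alpha-1)(\beta-1)$ is $\int_\alpha\omega\int_\beta\rho$.

**(C) Hain's mixed Hodge structure** [Hai]. The rings $\mathbb Z[G]/I^{k+1}$ carry mixed Hodge structures for which truncation, multiplication and $I/I^2\cong V$ are morphisms. Consider a homotopy invariant sum of iterated integrals of length at most $k$, formed from $C^\infty$ 1-forms with at worst logarithmic poles at $\infty$. It lies in $F^p(L_k)_{\mathbb C}$ if each term contains at least $p$ forms of type $(1,0)$.

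By (A) and (C),
$$0\to V^{\otimes n}\to I^{n-1}/I^{n+1}\xrightarrow{\ q_n\ }V^{\otimes(n-1)}\to0$$
is an exact sequence of torsion-free mixed Hodge structures. Its dual is, by definition, $\mathbb E_n$. The transpose of an integral section $s$ of $q_n$ is an integral retraction of $\mathbb E_n$. Hence $\Psi(\mathbb E_n)$ is the class of
$$c\otimes d\longmapsto\sigma(c)\big(s(\mathrm{PD}(d))\big).\tag{2}$$

## 4. The case $n=2$

Choose loops $\beta_1,\dots,\beta_{2g}$ in $U$, based at $e$, whose classes form a basis of $V_{\mathbb Z}$. The coordinates of $\mathrm{PD}(\eta)$ in this basis are integral linear functions of $\eta$. So there are integral 1-cycles $b_j$ on $X$ with
$$\mathrm{PD}(\eta)=\sum_j\Big(\int_{b_j}\eta\Big)[\beta_j]\qquad\text{for all }\eta\in H_{\mathbb C}.\tag{3}$$
Fix a small open coordinate disc $N$ about $\infty$, with coordinate $z$ vanishing at $\infty$.

### The extension class

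By Serre duality, $H^1(X,\Omega^1_X(\infty))=0$. By Dolbeault's theorem, every smooth 2-form $\varphi$ on $X$ can therefore be written on $U$ as
$$\varphi=-d\nu_\varphi .$$
Here $\nu_\varphi$ is a smooth $(1,0)$-form on $U$, and $z\nu_\varphi$ extends smoothly over $N$. Choose $\nu_\varphi$ linearly in $\varphi$.

By (B), the map
$$\sigma(\omega\otimes\rho)=\int(\omega\rho+\nu_{\omega\wedge\rho})$$
is a section of $\mathbb E_2$. By (C) it preserves $F$, since $\nu_{\omega\wedge\rho}$ has type $(1,0)$ and is zero when $\omega$ and $\rho$ are both holomorphic. Take $s([\beta_j])=\beta_j-1$ in (2). Then $\Psi(\mathbb E_2)$ is the class of
$$\psi(\omega\otimes\rho\otimes\eta)=\sum_j\int_{\beta_j}(\omega\rho+\nu_{\omega\wedge\rho})\int_{b_j}\eta .\tag{4}$$

### A chain in $X^2$

Let $\Delta_X\subset X^2$ be the diagonal. The 2-cycle
$$R=\Delta_X-e\times X-X\times\infty+\sum_j\beta_j\times b_j$$
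is supported in the open set $W=(U\times X)\cup(X\times N)$.

**Lemma 1.** *There is a 3-chain $B$ in $W$ with $\partial B=R$.*

*Proof.* For a 2-form $\mu$ on $X$, the integrals of $\mu\boxtimes1$ and $1\boxtimes\mu$ over $R$ vanish. For $\omega,\eta\in H_{\mathbb C}$, (3) gives
$$\int_R\omega\boxtimes\eta=\langle\omega,\eta\rangle+\langle\eta,\omega\rangle=0 .$$
Since $H_2(X^2,\mathbb Z)$ is torsion-free, $R$ bounds in $X^2$.

The group $H_*(X,U)\cong\mathbb Z$ is generated by the image of $[X]$, and $H_*(X)\to H_*(X,N)$ is onto. By the Künneth formula, $H_*(X^2)$ therefore maps onto
$$H_*(X^2,W)=H_*(X,U)\otimes H_*(X,N).$$
The long exact sequence of the pair shows that $H_2(W)\to H_2(X^2)$ is injective. So $R$ bounds in $W$. ∎

**Lemma 2.** *For every smooth 2-form $\varphi$ on $X$ and every $\eta\in H_{\mathbb C}$,*
$$-\int_B\varphi\boxtimes\eta=\int_X\nu_\varphi\wedge\eta+\sum_j\int_{\beta_j}\nu_\varphi\int_{b_j}\eta .\tag{5}$$

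*Proof.* Write $\nu=\nu_\varphi$. The integral over $X$ converges because $\nu=O(1/|z|)$. Choose a smooth function $u$ on $X$ with $du=\eta$ on $N$ and $u(\infty)=0$. Put
$$\Theta=\nu\boxtimes(\eta-du)-\varphi\boxtimes u .$$
The first term vanishes on $U\times N$, so $\Theta$ extends to a smooth form on $W$. We have $d\Theta=-\varphi\boxtimes\eta$. By Stokes' formula, the left side of (5) is $\int_R\Theta$.

The form $\Theta$ restricts to zero on $e\times X$ and on $X\times\infty$. Its integral over $\beta_j\times b_j$ is $\int_{\beta_j}\nu\int_{b_j}\eta$. On the diagonal, away from $\infty$, it equals
$$\nu\wedge(\eta-du)+u\,d\nu=\nu\wedge\eta+d(u\nu).$$
Finally, $u\nu$ is bounded because $u(\infty)=0$. Hence
$$\int_Xd(u\nu)=-\lim_{\varepsilon\to0}\oint_{|z|=\varepsilon}u\nu=0 .$$
Adding the contributions gives (5). ∎

### A chain in $X^3$

Define $\delta,\iota,\iota':X\to X^2$ by $\delta(x)=(x,x)$, $\iota(x)=(x,e)$ and $\iota'(x)=(e,x)$. Consider the chain maps
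$$\kappa=\delta_*-\iota_*-\iota'_*,\qquad
\kappa\times1=(\delta\times\mathrm{id})_*-(\iota\times\mathrm{id})_*-(\iota'\times\mathrm{id})_* .$$
Let $T_j$ be the 2-chain in $X^2$ given by
$$(t_1,t_2)\mapsto(\beta_j(t_1),\beta_j(t_2)),\qquad 0\le t_1\le t_2\le1,$$
oriented by $dt_1\wedge dt_2$. Its three sides give $\partial T_j=\kappa\beta_j$. By definition, $\int_{T_j}\omega\boxtimes\rho=\int_{\beta_j}\omega\rho$.

Let $S=X\times e+e\times X$, and let $\ell$ be a path from $e$ to $\infty$. Put
$$C=(\kappa\times1)B-\sum_jT_j\times b_j-S\times\ell .\tag{6}$$
In $\partial C$ the terms $\kappa\beta_j\times b_j$ cancel, leaving
$$\begin{aligned}
\partial C&=(\kappa\times1)(\Delta_X-e\times X-X\times\infty)-S\times\infty+S\times e\\
&=[x,x,x]-[x,e,x]-[e,x,x]+[e,e,x]-[x,x,\infty]+S\times e .
\end{aligned}$$
By (1), this is $\Delta_2-Z_2$. Since $Z_2=\partial(\Delta_X\times\ell)$, both $\Delta_2$ and $Z_2$ are null-homologous.

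Now integrate $\omega\boxtimes\rho\boxtimes\eta$ over the three terms of (6). The pullbacks of $\omega\boxtimes\rho$ by $\delta,\iota,\iota'$ are $\omega\wedge\rho$, $0$, $0$. In particular $S\times\ell$ contributes nothing, and
$$\int_C\omega\boxtimes\rho\boxtimes\eta=\int_B(\omega\wedge\rho)\boxtimes\eta-\sum_j\int_{\beta_j}\omega\rho\int_{b_j}\eta .$$
By (4) and (5), this says
$$\boxed{\ \int_C\omega\boxtimes\rho\boxtimes\eta=-\psi(\omega\otimes\rho\otimes\eta)-\int_X\nu_{\omega\wedge\rho}\wedge\eta\ }\tag{7}$$

The last term vanishes on $F^2H_{\mathbb C}^{\otimes3}$. Indeed, this space is spanned by tensors with at least two holomorphic factors. If $\eta$ is holomorphic, then $\nu_{\omega\wedge\rho}\wedge\eta$ has type $(2,0)$, so it is zero. Otherwise $\omega$ and $\rho$ are both holomorphic, and $\nu_{\omega\wedge\rho}=0$. Therefore
$$h_2(\Delta_2-Z_2)=-\Psi(\mathbb E_2),\tag{8}$$
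which is the Theorem for $n=2$.

## 5. The Leibniz rule

Write $w=\omega_1\otimes\dots\otimes\omega_n\otimes\eta_1\otimes\dots\otimes\eta_{n-1}$. For a functional $f$ on $H_{\mathbb C}^{\otimes3}$, define
$$(\mathcal D_nf)(w)=\sum_{i=1}^{n-1}f(\omega_i\otimes\omega_{i+1}\otimes\eta_i)\prod_{j<i}\langle\eta_j,\omega_j\rangle\prod_{j>i}\langle\eta_j,\omega_{j+1}\rangle .\tag{9}$$
If $f$ is integral, so is $\mathcal D_nf$.

If $f$ vanishes on $F^2$, then $\mathcal D_nf$ vanishes on $F^n$. To see this, take each factor of $w$ to be holomorphic or antiholomorphic, with at least $n$ holomorphic. If the $n-2$ pairings in a summand are nonzero, each uses exactly one holomorphic factor. At least two are then left for $f$.

Thus (9) defines a homomorphism $\mathcal D_n:J_2\to J_n$.

**Lemma 3.** $\Psi(\mathbb E_n)=\mathcal D_n\Psi(\mathbb E_2)$.

*Proof.* Suppose $s_n$ is an integral section of $q_n$, and $t_n$ is a complex section preserving $F$. In (2) we may take $\sigma(c)=c\circ(1-t_nq_n)$. So $\Psi(\mathbb E_n)$ is the class of
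$$f_n(c\otimes d)=c\big((s_n-t_n)(\mathrm{PD}(d))\big).$$

Choose such sections $s=s_2$ and $t=t_2$ of $q_2:I/I^3\to V$. Their difference is a map $\theta=s-t:V_{\mathbb C}\to V_{\mathbb C}^{\otimes2}$. By (C), multiplication induces a morphism of mixed Hodge structures
$$(I/I^3)^{\otimes(n-1)}\to I^{n-1}/I^{n+1}.$$
We may therefore take, for $v=v_1\otimes\dots\otimes v_{n-1}$,
$$s_n(v)=s(v_1)\cdots s(v_{n-1}),\qquad t_n(v)=t(v_1)\cdots t(v_{n-1}).$$
The difference telescopes. In $(I^n/I^{n+1})_{\mathbb C}=V_{\mathbb C}^{\otimes n}$ it is
$$\begin{aligned}
(s_n-t_n)(v)&=\sum_i t(v_1)\cdots t(v_{i-1})\,\theta(v_i)\,s(v_{i+1})\cdots s(v_{n-1})\\
&=\sum_i v_1\otimes\dots\otimes\theta(v_i)\otimes\dots\otimes v_{n-1}.
\end{aligned}$$
Put $v_j=\mathrm{PD}(\eta_j)$ and pair with $\omega_1\otimes\dots\otimes\omega_n$. The result is $f_n=\mathcal D_nf_2$. ∎

**Lemma 4.** $h_n(\Delta_n-Z_n)=-(-1)^{n(n-1)/2}\,\mathcal D_nh_2(\Delta_2-Z_2)$.

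*Proof.* Fix $i$ and reorder the coordinates of $X^{2n-1}$ into the blocks
$$(y_1,x_1),\dots,(y_{i-1},x_{i-1}),\quad(x_i,x_{i+1},y_i),\quad(y_{i+1},x_{i+2}),\dots,(y_{n-1},x_n).$$
The number of $x$'s that $y_j$ moves past is $n-j+1$ for $j<i$, is $n-j-1$ for $j=i$, and is $n-j$ for $j>i$. The total is $n(n-1)/2+i-2$. So reordering the 1-forms in $w$ in the same way introduces the sign $(-1)^{n(n-1)/2+i}$.

In the new coordinates, $\Gamma_i$ is the product of the diagonals of the blocks, and $P_e$ acts block by block. Put $D=P_e\Delta_X=\Delta_X-S$. Apart from the coefficient $(-1)^{i-1}$, the $i$-th summands of $\Delta_n$ and $Z_n$ become the Cartesian products
$$D^{\,i-1}\times\Delta_2\times D^{\,n-1-i}\qquad\text{and}\qquad\Delta_X^{\,i-1}\times Z_2\times\Delta_X^{\,n-1-i}.$$
In each product, replace the middle factor by a 3-chain bounding it, the same for every $i$. This gives a chain bounding the product, because the other factors are cycles of even real dimension.

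We have
$$\int_D\eta\boxtimes\omega=\int_{\Delta_X}\eta\boxtimes\omega=\langle\eta,\omega\rangle .$$
By Fubini's theorem, the integral of the reordered form over either product chain is the $i$-th summand of (9), where $f$ is integration over the chosen 3-chain. The total sign is
$$(-1)^{i-1}(-1)^{n(n-1)/2+i}=-(-1)^{n(n-1)/2}.$$
Summing over $i$ proves the formula for $\Delta_n$ and for $Z_n$ separately. ∎

**Proof of the Theorem.** By Lemma 3, equation (8) and Lemma 4, in that order,
$$\Psi(\mathbb E_n)=\mathcal D_n\Psi(\mathbb E_2)=-\mathcal D_nh_2(\Delta_2-Z_2)=(-1)^{n(n-1)/2}\,h_n(\Delta_n-Z_n).\qquad∎$$
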